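\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\rep}{\overline{\rho}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\Mp}{\mathrm{Mp}}
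\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\operatorname{Norm}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf Asymptotic Darmon--Merel theorems for signatures $(p,p,2)$ and $(p,p,3)$ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a totally real field and $r\in\{2,3\}$. Mocanu gave a criterion for the equation $a^p+b^p=c^r$ to have, for large $p$, no non-trivial primitive solution over $K$ in which a given prime above $r$ divides $b$. The divisibility condition keeps the Frey curve away from newforms with complex multiplication. We eliminate these newforms over every totally real field, unless $b/a$ is conjugate to $a/b$. For fields of odd degree this gives a computable criterion, with no condition on divisibility or on the class group, for the theorems of Darmon and Merel to hold asymptotically. The main step is a uniformity theorem for Cartan images over number fields of any degree. We prove it by comparing the Serre--Tate expansions of the restrictions of a fixed automorphic form on $\Ort(4,2)$ to Cartan modular curves of varying level.
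\end{abstract}

\section{Introduction}
\subsection{Historical background}
Let $K$ be a number field and $r\in\{2,3\}$. We study the generalized Fermat equation of signature $(p,p,r)$,
\begin{equation}\label{fermat}
a^p+b^p=c^r,\qquad a,b,c\in\cO_K,
\end{equation}
with $p$ prime. We call a solution \textit{primitive} if $a,b,c$ are pairwise coprime, and \textit{non-trivial} if $abc\neq0$. Over the rationals the answer is known \cite{DM}.

\begin{theorem}[Darmon and Merel]\label{DM}
For $K=\Q$ and $p\geq7$, equation \eqref{fermat} has no non-trivial primitive solution.
\end{theorem}

The proof has two halves. First, modularity and level lowering show that the Frey curve of a solution is congruent modulo $p$ to a newform of small level. This is not yet a contradiction, because the trivial solution $(1,-1,0)$ supplies such a newform, with complex multiplication (CM). In the second half the congruence gives a rational point on the fibre product of $X_0(r)$ with a Cartan modular curve of level $p$. Darmon and Merel find a quotient of rank zero of its Jacobian, and apply Mazur's formal immersion argument at a cusp.

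Following Freitas and Siksek \cite{FS}, the first half was carried over to totally real fields by I\c{s}\i k, Kara and \"Ozman \cite{IKO} and by Mocanu \cite{Mo}. Let $S_K$ be the set of primes of $K$ above $r$, and put $m_2=6$, $m_3=3$. The two main theorems of \cite{Mo} can be stated together.

\begin{theorem}[Mocanu]\label{mocanu}
Let $K$ be totally real with $Cl_{S_K}(K)[r]=\{1\}$, and let $\fP\in S_K$. Assume that $|v_\fP(\alpha/\beta)|\leq m_rv_\fP(r)$ whenever $\alpha+\beta=\gamma^r$ with $\alpha,\beta\in\cO_{S_K}^*$ and $\gamma\in\cO_{S_K}$. Then for large $p$, equation \eqref{fermat} has no non-trivial primitive solution with $\fP\mid b$.
\end{theorem}

The condition $\fP\mid b$ puts an element of order $p$ in the image of inertia, so that CM newforms never arise. It stands in for the second half of the proof of Theorem \ref{DM}, which does not extend directly. A quotient of rank zero over $K$ need not exist. Taking the trace to $\Q$ does not help either, since the conjugates of the point need not reduce to cusps at the same prime.

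\subsection{Our results}
We supply a second half. Put
\[
j_2(t)=\frac{2^6(1+4t)^3}{t},\qquad j_3(t)=\frac{3^3(1+t)(1+9t)^3}{t},
\]
\[
\cU_r(K)=\{-1\}\cup\{t\in\cO_{S_K}^*\setminus\{-1\}:\ r\mid v_\fq(1+t)\text{ for all }\fq\notin S_K\}.
\]
The set $\cU_r(K)$ is finite and effectively computable (Lemma \ref{finite}). We call a non-trivial solution \textit{reciprocal} if $b/a$ is conjugate to $a/b$ over $\Q$. We say that $K$ \textit{satisfies} (ES) if every Hilbert newform over $K$ of parallel weight $2$, trivial character and rational eigenvalues has the $L$-function of an elliptic curve over $K$. This is the Eichler--Shimura conjecture. It is a theorem when $[K:\Q]$ is odd.

\begin{theorem}[Main Theorem]\label{main}
Let $K$ be totally real and $r\in\{2,3\}$. There is a constant $B_K$ with the following property. Let $(a,b,c)$ be a non-trivial primitive solution of \eqref{fermat} with $p>B_K$. Assume either that some prime of $S_K$ divides $ab$, or that $K$ satisfies \textup{(ES)} and the solution is not reciprocal. Then there is $t\in\cU_r(K)$ such that:
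\begin{enumerate}
\item $j_r(t)$ is not the $j$-invariant of a CM elliptic curve;
\item a prime $\fP\in S_K$ divides $ab$ if and only if $|v_\fP(t)|>m_rv_\fP(r)$;
\item if $r=2$, then $3\mid v_\fP(t)$ for every $\fP\in S_K$ not dividing $ab$.
\end{enumerate}
\end{theorem}

If $Cl_{S_K}(K)[r]=\{1\}$, then $\cU_r(K)$ is the set of ratios $\alpha/\beta$ in Theorem \ref{mocanu}, so that theorem follows from (ii). The new assertion is (i). It gives a criterion which covers all solutions.

\begin{theorem}\label{odd}
Let $K$ be totally real of odd degree. Assume that each $t\in\cU_r(K)$ satisfies one of the following:
\begin{enumerate}
\item $j_r(t)$ is the $j$-invariant of a CM elliptic curve;
\item $r=2$, and some $\fP\in S_K$ has $|v_\fP(t)|\leq6v_\fP(2)$ and $3\nmid v_\fP(t)$.
\end{enumerate}
Then for $p>B_K$, equation \eqref{fermat} has no non-trivial primitive solution if $r=2$, and none with $a\neq b$ if $r=3$.
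\end{theorem}

\begin{remark}
We have $\cU_2(\Q)=\{\pm1,8,\frac18,-2,-\frac12\}$ and $\cU_3(\Q)=\{-1,-9,-\frac19\}$. All these values satisfy (i) except $-2$ and $-\frac12$. So the hypothesis holds whenever $\cU_r(K)=\cU_r(\Q)$, provided for $r=2$ that some prime above $2$ has ramification index prime to $3$. The exception $a=b$ is needed if $2$ is a unit times a cube in $K$.
\end{remark}

For primes $\ell>5$ with $\ell\equiv5\pmod8$, Mocanu excludes the solutions of $a^p+b^p=c^2$ over $\Q(\sqrt\ell)$ with $2\mid b$. For almost all $\ell$ we can say more.

\begin{theorem}\label{quad}
Let $\ell\equiv5\pmod 8$ be a prime such that $x^4+4=\ell y^2$ has no solution in integers, and let $K=\Q(\sqrt\ell)$. For $p$ large in terms of $\ell$, every non-trivial primitive solution of $a^p+b^p=c^2$ over $K$ has $2\mid c$ and $\Nm(a)\equiv3\pmod4$. If $K$ satisfies \textup{(ES)}, there is no such solution at all. The hypothesis on $x^4+4=\ell y^2$ fails for only $O(X^{1/2}\log^2X)$ primes $\ell\leq X$.
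\end{theorem}

The next statement needs no hypothesis on the field.

\begin{theorem}\label{allK}
Let $K$ be any totally real field and $r\in\{2,3\}$. For every prime $\fq$ of $K$ outside a set of density zero, and for $p$ large in terms of $K$ and $\fq$, equation \eqref{fermat} has no non-trivial, primitive, non-reciprocal solution with $\fq\mid c$.
\end{theorem}

These results rest on a case of Serre's uniformity problem. Let $E$ be an elliptic curve over $\overline\Q$ and $C$ a subgroup of prime order. We call $(E,C)$ \textit{isolated} if every Galois conjugate $(E',C')$ which is not isomorphic to $(E,C)$ satisfies
\[
\{j(E'),j(E'/C')\}\cap\{j(E),j(E/C)\}=\emptyset .
\]

\begin{theorem}\label{cartan}
Let $d\geq1$, let $M$ be an imaginary quadratic field, and let $r$ and $q\geq5$ be distinct primes with $q$ split in $M$. There is a constant $B=B(d,M,q,r)$ with the following property. Let $K$ be a number field of degree at most $d$, unramified at $q$, and let $E/K$ be an elliptic curve without CM such that:
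\begin{enumerate}
\item $E$ has a $K$-rational subgroup $C$ of order $r$ with $(E,C)$ isolated;
\item at each prime above $q$, the curve $E$ has good reduction, and the reduction has geometric endomorphism algebra $M$.
\end{enumerate}
Then for $p>B$ the image of $\rep_{E,p}$ is not contained in the normalizer of a Cartan subgroup.
\end{theorem}

We use the modular curves of Darmon and Merel, and the vanishing of $q$-adic integrals on their quotients of rank zero, but we work near CM points instead of cusps. We construct differentials on these quotients by restricting an automorphic form on $\Ort(4,2)$ which does not depend on $p$. The restriction is determined by a vector $v$ with denominator $p$ on a three-dimensional sphere, and its Taylor coefficients at CM points are harmonic polynomials in $v$. As $p$ grows, these vectors become $q$-adically dense. The point attached to $E$ must then satisfy a system of analytic equations independent of $p$, and we solve this system with the Laplacian of the sphere.

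\begin{remark}
One expects that over every totally real field, and for large $p$, all non-trivial primitive solutions have $a=b$. We do not prove this. We cannot eliminate the non-CM elements of $\cU_r(K)$ allowed by Theorem \ref{main}. In even degree we also need (ES), and reciprocal solutions remain in general. We make no claim that our constants are effective.
\end{remark}

\subsection{Recent progress}
Theorem \ref{mocanu} has been extended to equations with coefficients and, conditionally, to general number fields; see \cite{CIKO} and the references there. The results of \cite{CIKO} keep the divisibility condition. Freitas and Kraus \cite{FK} have bypassed (ES) for signature $(p,p,p)$ over almost all real quadratic fields. Over $\Q$, Lemos \cite{Le} used the method of \cite{DM} to prove Serre's uniformity for curves with a rational cyclic isogeny.

Turcas \cite{Tu} derives Serre's uniformity in bounded degree from the Bombieri--Lang conjecture, also by passing to a moduli space independent of $p$. He reports an announcement by Alp\"oge, without accompanying proofs, of Vojta's conjecture and of Serre's uniformity. Those statements would go beyond ours, and we do not use them.

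\subsection{Notational conventions}
We write $\rep_{E,p}$ for the Galois representation on $E[p]$. The ad\`eles and finite ad\`eles of $\Q$ are $\A$ and $\A_f$. The letter $n$ usually denotes a rational prime, and $\Q_\Sigma=\prod_{n\in\Sigma}\Q_n$. On a quadratic space $(V,Q)$ we put $(x,x)=2Q(x)$ and $V_n=V\otimes\Q_n$. The Schwartz spaces $\cS(V_n)$ and $\cS(V(\A))$ carry the Weil representation of $\Mp_2\times\Ort(V)$ for the standard additive character, with $\Ort(V)$ acting linearly.

\section{Preliminaries}
\subsection{Elliptic curves}
An elliptic curve over $K$ with a rational point of order $2$, respectively $3$, has a model
\begin{equation}\label{models}
y^2=x^3+2c'x^2+Ax,\qquad\text{respectively}\qquad y^2+3c'xy+Ay=x^3 .
\end{equation}
Its \textit{parameter} $t$ is defined by $c'^r=A(1+t)$. This is a coordinate on $X_0(r)$. The curve has invariant $j_r(t)$, and its quotient by the point has invariant $j_r(1/t)$. For $r=2$ we have
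\begin{equation}\label{invariants}
c_4=16A(1+4t),\qquad \Delta=(4A)^3t .
\end{equation}

\begin{lemma}\label{elliptic}
Let $E/K$ be such a curve, let $\fP\in S_K$, and let $p\geq5$.
\begin{enumerate}
\item If $E$ has good reduction outside $S_K$, then $t\in\cU_r(K)$.
\item We have $v_\fP(j_r(t))<0$ if and only if $|v_\fP(t)|>m_rv_\fP(r)$.
\item The order of $\rep_{E,p}(I_\fP)$ is divisible by $p$ if and only if $v_\fP(j_r(t))$ is negative and prime to $p$.
\item If $r=2$ and $v_\fP(j_2(t))\geq0$, this order is divisible by $3$ if and only if $3\nmid v_\fP(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is proved in \cite[\S2.1]{Mo}, and (ii) is read off from the formula for $j_r$. Parts (iii) and (iv) are \cite[Lemmas 3.4 and 3.6]{FS}, together with \eqref{invariants}.
\end{proof}

\subsection{Modularity, level lowering and Eichler--Shimura}\label{modular}
Let $K$ be totally real. All but finitely many $\overline K$-isomorphism classes of elliptic curves over $K$ are modular \cite{FLS}. If $p$ is large in terms of $K$ and $E$ is semistable above $p$, then $\rep_{E,p}$ is irreducible \cite[Theorem 6]{FS}. Suppose moreover that $E$ is modular, and that outside a set $S$ of primes not above $p$ it is semistable with minimal discriminant valuations divisible by $p$. Then $\rep_{E,p}$ arises from a Hilbert newform of parallel weight $2$ and trivial character, whose level divides the $S$-part of the conductor of $E$ \cite[Theorem 7]{FS}.

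Such a newform with rational eigenvalues comes from an elliptic curve if $[K:\Q]$ is odd, or if it is a discrete series at some finite prime \cite[Theorem 8]{FS}.

\subsection{Theta lifts}
We use the following results. Let $L$ be a split ternary quadratic space over $\Q$, so that $\SO(L)=\mathrm{PGL}_2$, and let $P$ be a positive definite quaternary space over $\Q$ with discriminant character $\chi_P$.

\begin{itemize}
\item[(T1)] (\cite{Wa}; see also \cite{GS}.) Let $\pi$ be a unitary unramified principal series of $\mathrm{PGL}_2(\Q_n)$, or the Steinberg representation $\St$. There are an irreducible representation $\tau$ of $\Mp_2(\Q_n)$ and an equivariant surjection $\cS(L_n)\to\pi\otimes\tau$. The element $-1\in\Ort(L_n)$ acts on the target by $\epsilon(\frac12,\pi)$, which is $1$ in the first case and $-1$ in the second. In the first case $\tau$ is a principal series, and $\tau^\vee$ is a quotient of $\cS(W_n)$ for every isotropic ternary space $W_n$. In the second case $\tau$ is an odd Weil representation, hence supercuspidal, and $\tau^\vee$ is a quotient of $\cS(W_n)$ for some anisotropic ternary space $W_n$.

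\item[(T2)] (\cite{Wa}.) The theta lift to $\Mp_2(\A)$ of a cuspidal representation $\pi$ of $\mathrm{PGL}_2(\A)$ is zero if $L(\frac12,\pi)=0$.

\item[(T3)] (\cite[Appendix C]{GI} and \cite{GT}.) If $\sigma$ is an irreducible tempered representation of $\SL_2(\Q_n)$, the representation $(\sigma\otimes\cS(P_n))_{\SL_2(\Q_n)}$ of $\Ort(P_n)$ is zero or irreducible. If it is non-zero, it determines $\sigma$.

\item[(T4)] (The Rallis inner product formula; see \cite{GQT,Ya}.) Let $\sigma$ be an irreducible tempered cuspidal representation of $\SL_2(\A)$. Suppose that all its local theta lifts to $\Ort(P)$ are non-zero, and that its standard $L$-function satisfies $L(1,\sigma\times\chi_P)\neq0$. Then its global theta lift to $\Ort(P)$ is non-zero.

\item[(T5)] (\cite[Theorem 14.3]{Bo}, with $m^+=1$.) Let $\Lambda$ be an even lattice of signature $(2,4)$, and let $F$ be a function on $\Lambda^\vee/\Lambda$ fixed by the Weil representation of $\SL_2(\Z)$. The regularized theta lift of $F$ is a holomorphic form of weight $1$. Consider its Fourier expansion at a primitive isotropic vector of $\Lambda$. Up to an absolute constant, the non-constant coefficients are finite sums of values of $F$ multiplied by roots of unity.
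\end{itemize}

\subsection{Quaternary forms}
\begin{lemma}\label{dense}
Fix a lattice in $P$, a non-zero vector $e$ in it, and a finite set $\Sigma\ni2$ of primes outside which the lattice is unimodular and $Q(e)$ is a unit. Let $\cV$ be a non-empty open subset of $\{v\in P(\Q_\Sigma):Q(v)=Q(e)\}$. For every sufficiently large prime $p$ there is $v\in P\cap\cV$ such that $pv$ is integral outside $\Sigma$.
\end{lemma}
\begin{proof}
This is Kloosterman's theorem with congruence conditions. Fix $v_0\in\cV$. We need a vector $x=pv$ with $Q(x)=p^2Q(e)$, lying in the coset of a fixed sufficiently small lattice that is determined by $pv_0$. Only finitely many cosets occur. The local densities at $\Sigma$ are positive and independent of $p$, and the product of the others is bounded below. By Siegel's formula the Eisenstein part of the theta series of the coset contributes $\gg p^2$. By Deligne's bound the cuspidal part contributes $O(p^{1+\varepsilon})$.
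\end{proof}

\section{Cartan images}\label{sec:cartan}
In this section we prove Theorem \ref{cartan}. We fix $M$, $q$, $r$ and an isomorphism $\CC\simeq\CC_q$.

\subsection{Modular curves and CM points}
Let $G=\mathrm{PGL}_2$. A basis of $\cO_M$ embeds $M$ in $\mathrm{Mat}_2(\Q)$ and defines a torus $T\subset G$ with $T(\Q)=M^*/\Q^*$. Let $z_0$ be its fixed point in the upper half-plane, and put $w=(z-z_0)/(z-\bar z_0)$. An element $\gamma\in T(\Q)$ acts by $w\mapsto\chi(\gamma)w$, where $\chi(\gamma)=(\gamma/\bar\gamma)^{\pm1}$.

Let $U=\prod U_n$, where $U_r$ is an Iwahori subgroup and $U_n=G(\Z_n)$ for $n\neq r$. For a large prime $p$, replace $U_p$ by the inverse image $U_p^+$ of the normalizer of $(\cO_M/p)^*$. The resulting compact modular curve $X_p/\Q$ is geometrically connected. It classifies triples $(E,C,\mathfrak c)$, where $C$ has order $r$ and $\mathfrak c\subset\mathrm{End}(E[p])$ is a subalgebra isomorphic to $\cO_M/p$.

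For $g\in G(\A_f)$ let $y_g=[z_0,g]\in X_p$, with underlying CM curve $E_g$. We expand a differential $\omega$ near $y_g$ as
\[
\omega=\sum_{k\geq0}a_k(\omega,g)\frac{w^k}{k!}\,dw .
\]
If $\omega$ is viewed as a function on $G(\A)$ and $R$ is the raising operator at $z_0$, then $a_k(\omega,g)=c_k(R^k\omega)(g)$ for constants $c_k\neq0$. We write $\mathsf T_n$ for the Hecke operator at $n$, and put
\[
\eta=\mathsf T_q-q-1 .
\]

Let $\Omega_p^0$ be the space of regular differentials on $X_p$ lying in the sum of the cuspidal representations $\pi$ with $L(\frac12,\pi)\neq0$. They are pulled back from a quotient of the Jacobian which has finitely many rational points, by the theorem of Kolyvagin--Logachev and Kato \cite[Corollary 14.3]{Ka}. Hence the $q$-adic abelian integral satisfies
\begin{equation}\label{rankzero}
\int_D\omega=0\qquad\text{for $\omega\in\Omega_p^0$ and every $\Q$-rational divisor $D$ of degree $0$.}
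\end{equation}

The set $G(\Q_r)/U_r$ is the set of oriented edges of the Bruhat--Tits tree, so $G(\A_f)/U$ is the set of oriented edges of a disjoint union of trees. We call a function $F$ on it \textit{harmonic of weight $k$} if
\begin{itemize}
\item $F$ changes sign when an edge is reversed;
\item $F$ has sum zero over the edges leaving any vertex;
\item $F(\gamma g)=\chi(\gamma)^{-k-1}F(g)$ for $\gamma\in T(\Q)$.
\end{itemize}
The first two conditions say that on each tree $F$ defines a linear form on $\St$.

\subsection{A family of theta lifts}
Let $L$ be the space of matrices of trace zero with $Q=\det$, so that $G=\SO(L)$. Write $L=\Q e\oplus N$, where $e\in\cO_M$ is non-zero of trace zero and $N=e^\perp$. Then $Q(e)>0$, the plane $N$ is negative definite, and $T=\SO(N)$.

Let $W$ be the trace zero part of the definite quaternion algebra of discriminant $r$, with a positive rational multiple of the reduced norm. It is isotropic at every $n\neq r$. Let $\tau_r$ correspond to $\St$ in (T1). All anisotropic ternary spaces over $\Q_r$ are similar, so we can choose the multiple in such a way that $\tau_r^\vee$ occurs in $\cS(W_r)$. Let $\cS(W_r)^0$ be the $\tau_r^\vee$-isotypic direct summand. Put
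\[
P=\Q e\oplus W,\qquad V=L\oplus W=N\oplus P .
\]
The space $V$ has signature $(4,2)$. We fix lattices in $N$ and $W$; together with $\Z e$ they give lattices in $L$, $P$ and $V$.

For $\Phi\in\cS(V(\A))$ put
\[
I(\Phi)=\int_{\SL_2(\Q)\backslash\SL_2(\A)}\ \sum_{x\in V}(s\Phi)(x)\,ds .
\]
In every case that we use, the integrand is a finite sum of products of a cusp form with a function of moderate growth, so the integral converges absolutely. It is invariant under $\Ort(V)(\Q)$.

Let $Z\in N\otimes\CC$ be non-zero and isotropic, and put
\[
\varphi_\infty(x)=(x,Z)\,e^{2\pi Q(x_N)-2\pi Q(x_P)} .
\]
Of the two isotropic lines we choose the one for which $\varphi_\infty$ has weight $+2$ under $T(\R)$. For $v\in P\otimes\CC$ let $R(v)=(x,v)\partial_Z-(x,Z)\partial_v$, and normalize the raising operator as $R=R(e)$. For $\varphi\in\cS(V(\A_f))$ define
\[
J_k(\varphi;v)=I\bigl(R(v)^k\varphi_\infty\otimes\varphi\bigr).
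\]

\begin{lemma}\label{harmonic}
The function $J_k(\varphi;\cdot)$ is a homogeneous harmonic polynomial of degree $k$ on $P$. It is zero if $\varphi$ is even.
\end{lemma}
\begin{proof}
With the creation operators $A(v)=2\pi(x,v)-\partial_v$, induction gives
\begin{equation}\label{raise}
R(v)^k\varphi_\infty=(x,Z)^{k+1}e^{2\pi Q(x_N)}\otimes A(v)^ke^{-2\pi Q(x_P)} .
\end{equation}
This function is odd, which proves the last assertion. The first factor is a highest weight vector of weight $-k-2$ for $\SL_2(\R)$, and its theta series are cuspidal. Applying the Laplacian in $v$ replaces $A(v)^k$ by $k(k-1)A(v)^{k-2}\sum_iA(e_i)^2$, where $(e_i)$ is an orthonormal basis of $P\otimes\R$. The operator $\sum_iA(e_i)^2$ is a multiple of the raising operator of $\mathfrak{sl}_2$ on the second factor, and that raising operator kills the first factor. So the resulting integrand is a derivative along $\mathfrak{sl}_2$, and its integral is zero.
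\end{proof}

Call $\varphi\in\cS(V(\A_f))$ \textit{admissible} if it is fixed by $U$ and by $-1_W$, and its components at $r$ lie in $\cS(L_r)\otimes\cS(W_r)^0$. If $\varphi$ is admissible, so is $\eta\varphi$.

\begin{proposition}\label{family}
Let $\varphi$ be admissible, let $h\in\Ort(P)(\A_f)$, and let $g_1,\dots,g_m\in G(\A_f)$ have almost all components equal to $1$. There are a finite set of primes $\Sigma\ni q$ as in Lemma \ref{dense}, and a compact open subgroup $\cK=\prod\cK_n$ of $\SO(P)(\Q_\Sigma)$, such that the following holds with $\cV=\cK he$. For every prime $p\notin\Sigma$, and every $v\in P\cap\cV$ with $pv$ integral outside $\Sigma$, there is $\Theta_v\in\Omega_p^0$ such that:
\begin{enumerate}
\item $a_k(\eta^j\Theta_v,g_i)=c_kJ_k(hg_i\eta^{j+1}\varphi;v)$ for $j=0,1$ and all $i$ and $k$;
\item the Fourier coefficients at $\infty$ of $\Theta_v$ and $\eta\Theta_v$ are $q$-adically bounded, independently of $p$ and $v$.
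\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\Sigma\supset\{2,q,r\}$ so large that outside $\Sigma$ the following hold: $M$ is unramified, all our lattices are unimodular, $L(\Z_n)$ consists of the integral matrices of trace zero, $\varphi$ is the characteristic function of $V(\Z_n)$, $h$ preserves $P(\Z_n)$, and the $g_i$ are trivial.

For $v\in P$ with $Q(v)=Q(e)$, embed $L$ in $V$ by the identity on $N$ and $e\mapsto v$. Let $W_v$ be the orthogonal complement of the image. We write $\iota_v$ for this embedding and for the induced map $G\to\SO(V)$. Define
\[
\theta_v(g)=I\bigl(\iota_v(g)(\varphi_\infty\otimes h\varphi)\bigr)\quad(g\in G(\A)),\qquad \Theta_v=\eta\theta_v .
\]
If $v=\beta he$ over $\Q_\Sigma$ with $\beta\in\cK$, then $\iota_v(g)=(\beta h)g(\beta h)^{-1}$ there. Consider the finite set of $g\in G(\Q_\Sigma)$ formed by $1$, the $g_i$, and their products with coset representatives for $\eta$ and $\eta^2$. Take $\cK$ so small that it fixes $hg\varphi$ for all these $g$. Then
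\begin{equation}\label{transfer}
\iota_v(g)h\varphi=hg\varphi
\end{equation}
for these $g$. Since $h\varphi=\beta h\varphi$, the $\Sigma$-component of $h\varphi$ is admissible relative to the decomposition $V=\iota_v(L)\oplus W_v$. In particular $\theta_v$ is a finite sum of lifts to $G$ of theta series of $W_v$. These theta series are supercuspidal at $r$, and therefore cuspidal.

\textbf{Taylor coefficients.} The differential of $\iota_v$ sends $R$ to $R(v)$. So (i) follows from \eqref{transfer}.

\textbf{Holomorphy and Fourier coefficients.} The integral $I$ does not change if we average the finite Schwartz function over $\SL_2(\widehat\Z)$. By \eqref{transfer}, for $j=0,1,2$ the form $\eta^j\theta_v$ is thus the restriction along $\iota_v$ of the lift in (T5) of the average of $h\eta^j\varphi$, for a fixed lattice $\Lambda$ in $(V,-Q)$. It is therefore holomorphic, of weight $2$.

Let $x_0\in L$ be an isotropic vector defining the cusp $\infty$. Write $\iota_v(x_0)$ as $\rho$ times a primitive vector of $\Lambda$, with $\rho\in\Q^*$. Each non-constant Fourier coefficient of the restriction is $\rho^{\pm1}$ times a fixed constant times a finite sum of the coefficients in (T5), multiplied by roots of unity. We may assume that $\cK_q$ preserves $\Lambda\otimes\Z_q$. Then $v_q(\rho)$ is independent of $v$, and (ii) follows.

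\textbf{Level.} The form $\theta_v$ is invariant under $U_n$ for $n\in\Sigma$ by admissibility. For $n\notin\Sigma\cup\{p\}$ it is invariant because $\Z_nv$ is an orthogonal direct summand of $P(\Z_n)$.

The group $U_p^+$ is generated by $T(\Z_p)$, the elements $u\equiv1\pmod p$, and the element $\varsigma$ given by complex conjugation on $\cO_M$. The group $T(\Z_p)$ acts only on $N$ and preserves $V(\Z_p)$.

If $u\equiv1\pmod p$, then $(u-1)L(\Z_p)\subset pL(\Z_p)$. Write $(u-1)e=py+\lambda e$ with $y\in N(\Z_p)$ and $\lambda\in p\Z_p$. The equation $Q(ue)=Q(e)$ forces $\lambda\in p^2\Z_p$. Any $x\in V(\Z_p)$ has the form $x_N+\alpha v+x'$, with $x_N\in N(\Z_p)$, $\alpha\in p^{-1}\Z_p$ and $x'\in W_v\otimes\Q_p$. As $pv$ is integral,
\[
\iota_v(u)x-x=\iota_v\bigl((u-1)x_N\bigr)+\alpha py+\alpha\lambda v\in V(\Z_p).
\]
So $\iota_v(u)$ preserves $V(\Z_p)$.

Finally let $\epsilon\in\Ort(V)(\Q)$ act as $-1$ on $W_v$ and as $1$ on $\iota_v(L)$. Then $\iota_v(\varsigma)\epsilon$ is a reflection on $N$ and $-1$ on $P$, and it preserves $V(\Z_p)$. So at $p$ the elements $\iota_v(\varsigma)$ and $\epsilon$ have the same effect on $h\varphi$. But $\epsilon$ is rational, commutes with $\iota_v(G)$, and fixes the prime-to-$p$ component of $\varphi_\infty\otimes h\varphi$. Hence $\theta_v$ is invariant under $\varsigma\in U_p^+$.

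\textbf{Spectrum.} By Rallis's tower formula \cite{Ra}, the constant term of the lift of a cusp form to $\SO(L)$ is a lift to the orthogonal group of a line. It transforms on the left under $\mathrm{diag}(\alpha,1)$ by $|\alpha|$. So $\mathsf T_q$ acts on it by $q+1$, and $\Theta_v$ is cuspidal. By (T2) and an interchange of integrals, $\theta_v$ is orthogonal to every cuspidal $\pi$ with $L(\frac12,\pi)=0$. Thus $\Theta_v\in\Omega^0_p$.
\end{proof}

\subsection{Non-vanishing}
We now show that the polynomials in Proposition \ref{family}(i) satisfy no linear relations other than those imposed by the Steinberg representation.

\begin{lemma}\label{inject}
Let $\varphi\in\cS(V(\A_f))$ satisfy $J_k(h\varphi;\cdot)=0$ for all $h\in\Ort(P)(\A_f)$. Let $\nu$ be a smooth character of $T(\A_f)$ equal to $\chi^{-k-1}$ on $T(\Q)$. Let $\Sigma$ be a finite set of primes outside which all the data are unramified, and write $\varphi=\varphi_\Sigma\otimes\bigotimes_{n\notin\Sigma}1_{V(\Z_n)}$. Then $\varphi_\Sigma$ is killed by every linear form on $\cS(V(\Q_\Sigma))$ which is invariant under $\SL_2(\Q_\Sigma)$ and transforms under $T(\Q_\Sigma)$ by $\nu$.
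\end{lemma}
\begin{proof}
Decompose the theta series of $N$ attached to the first factor of \eqref{raise} under $T(\A_f)$. The characters $\nu'$ which occur restrict to $\chi^{-k-1}$ on $T(\Q)$. The $\nu'$-component factors through the coinvariants $\sigma_{\nu'}=\bigotimes'_n\cS(N_n)_{T(\Q_n),\nu'_n}$.

We recall the structure of these dihedral representations of $\SL_2$ from \cite{ST}. At a prime split in $M$, the character $\nu'_n$ has infinite order, and the local factor is an irreducible unitary principal series. At any other prime the local factor is irreducible and tempered, unless $\nu_n'$ has order $2$, when it is a sum of two inequivalent supercuspidal representations. The Fourier coefficients of the theta series are the orbital integrals at the non-zero vectors of $N$. By weak approximation, each constituent of $\sigma_{\nu'}$ has a non-zero one. So $\sigma_{\nu'}$ embeds in the space of antiholomorphic cusp forms of weight $k+2$, as a direct sum of pairwise inequivalent irreducible representations. A constituent determines $\nu'$ up to inversion. It therefore determines $\nu'$, since $\chi^{k+1}\neq\chi^{-k-1}$.

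By \eqref{raise}, the function $(h,v)\mapsto J_k(h\varphi;v)$ is a sum, over all these constituents $\sigma$, of theta lifts from $\sigma$ to $\Ort(P)$. The lift from $\sigma$ factors through $\bigotimes'_n(\sigma_n\otimes\cS(P_n))_{\SL_2(\Q_n)}$, which is zero or irreducible by (T3). At infinity, the vectors $A(v)^ke^{-2\pi Q}$ with $v$ isotropic span the harmonic polynomials of degree $k$ times the Gaussian. These are lowest weight vectors of weight $k+2$, and they realize the non-zero archimedean lift. Moreover
\[
L(1,\sigma\times\chi_P)=L(1,\chi_M\chi_P)\,L\bigl(1,\nu'\cdot(\chi_P\circ\Nm_{M/\Q})\bigr)\neq0,
\]
where $\chi_M$ is the quadratic character of $M$, because both factors are values at $1$ of $L$-functions of non-trivial unitary Hecke characters. By (T4), the global lift is injective on the above tensor product. By (T3), the non-zero lifts of distinct $\sigma$ are inequivalent, and so linearly independent.

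It follows that $\varphi$ has image zero in $(\sigma_\nu\otimes\cS(P(\A_f)))_{\SL_2(\A_f)}$. For $n\notin\Sigma$ the function $1_{V(\Z_n)}$ has non-zero image in the local factor, by the unramified theta correspondence. Hence $\varphi_\Sigma$ has image zero in the product of the factors at $\Sigma$.
\end{proof}

\begin{proposition}\label{separate}
Let $g_1,\dots,g_m\in G(\A_f)$ and $b_1,\dots,b_m\in\CC$. Suppose that
\[
\sum_ib_iJ_k(hg_i\eta^2\varphi;\cdot)=0
\]
for all admissible $\varphi$ and all $h\in\Ort(P)(\A_f)$. Then $\sum_ib_iF(g_i)=0$ for every harmonic function $F$ of weight $k$.
\end{proposition}
\begin{proof}
Average $F$ over a compact open subgroup of $T(\A_f)$ fixing the cosets $g_iU$, and then decompose it into characters. We may thus assume that $F$ transforms under $T(\A_f)$ by a character $\nu$ as in Lemma \ref{inject}. Take $\Sigma\supset\{q,r\}$ large, so that we may assume $g_i\in G(\Q_\Sigma)$.

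For $n\neq r$, let $C_n$ be the space of $\nu_n$-coinvariants of the finitely supported functions on $G(\Q_n)/U_n$. Let $C_r$ be the space of $\nu_r$-coinvariants of $\St$. Then $F$ defines a linear form on $\bigotimes_{n\in\Sigma}C_n$. It suffices to show that $b=\sum b_i[g_i]$ is zero in this space.

For $n\neq r$, the orbits of $T(\Q_n)$ on $G(\Q_n)/U_n$ are indexed by the conductor $n^j$ of the corresponding lattice. Those which support $\nu_n$ are given by $j\geq j_0$ for some $j_0$, and they form a basis of $C_n$. The operator $\mathsf T_n$ sends the $j$th basis vector to a non-zero multiple of the next one plus lower terms. So $C_n$ is free of rank one over $\CC[\mathsf T_n]$. For $-2\sqrt n<a<2\sqrt n$, the quotient $C_n/(\mathsf T_n-a)$ is the space of $\nu_n$-coinvariants of a unitary unramified principal series $\pi_n$. Put $\pi_r=\St$, and let $f_n\in\pi_n$ be a non-zero $U_n$-fixed vector. It now suffices to show that
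\begin{equation}\label{goal}
\xi\Bigl(\sum_ib_i\,g_i\bigotimes_{n\in\Sigma} f_n\Bigr)=0
\end{equation}
for every choice of the $\pi_n$ and every linear form $\xi$ on $\bigotimes\pi_n$ transforming by $\nu$.

By (T1) and the choice of $W$, contracting $\tau_n$ with $\tau_n^\vee$ gives a surjection $\lambda_n:\cS(V_n)\to\pi_n$ which is $\SL_2$-invariant and $G$-equivariant. Choose a $U_n$-fixed preimage $\varphi_n$ of $f_n$. We may take it even under $-1_L$ for $n\neq r$. For $n=r$ we may take it odd under $-1_L$ and in $\cS(L_r)\otimes\cS(W_r)^0$. Let $\varphi=\bigotimes\varphi_n$, with the standard components outside $\Sigma$.

Write $\varphi=\varphi^++\varphi^-$ according to parity under $-1_W$. Then $\varphi^+$ is admissible. The function $\varphi^-$ is even on $V$, so its translates contribute nothing to $J_k$, by Lemma \ref{harmonic}. Therefore Lemma \ref{inject} applies to $\sum b_ig_i\eta^2\varphi$ and the linear form $\xi\circ\bigotimes\lambda_n$. Since $\eta$ multiplies $f_q$ by a non-zero scalar, we obtain \eqref{goal}.
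\end{proof}

\subsection{Serre--Tate expansions}
We refer to \cite{Kz} for Serre--Tate theory. Let $g\in G(\A_f)$ with $g_q\in U_q$. Since $q$ splits in $M$, the curve $E_g$ is the canonical lift of its ordinary reduction. The prime-to-$q$ quasi-isogeny between $E_1$ and $E_g$ identifies their deformation spaces. So one Serre--Tate parameter $Y$, with $|Y-1|_q<1$, serves for all these $g$.

In the formal neighbourhood of $Y=1$ we have $\log Y=\kappa w$ for a constant $\kappa\neq0$. Indeed, an element $\gamma\in T(\Q)$ which is a unit at $q$ acts linearly in both coordinates, and when $\chi(\gamma)$ is not a root of unity a linearizing coordinate is unique up to a scalar. For $|u|_q\leq|q|_q$, let $x(g,u)\in X_p(\CC_q)$ be the deformation of $y_g$ with $Y=\exp u$. For $\gamma$ as above, $x(g,u)$ and $x(\gamma g,\chi(\gamma)u)$ have the same underlying pair $(E,C)$.

Let $\omega$ be a regular differential on $X_p$. On the deformation space at $y_g$ we can write
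\[
\omega=\Bigl(\int_{\Z_q}Y^s\,d\mu(s)\Bigr)\frac{dY}Y,\qquad\text{and then}\qquad\int_{\Z_q}s^k\,d\mu(s)=\kappa^{-k-1}a_k(\omega,g).
\]
Here $\mu$ is a $q$-adic measure. As the level is prime to $q$, the $q$-expansion principle bounds its norm by the supremum of the $q$-adic absolute values of the Fourier coefficients of $\omega$.

Fix $g_1,\dots,g_m$ whose components at $q$, and at almost all primes, are $1$. Let $\varphi$, $h$ and $\cV=\prod\cV_n$ be as in Proposition \ref{family}. Let $\mu_{i,v}$ be the measure attached to $\Theta_v$ at $y_{g_i}$. By that proposition, $\int\binom sj\,d\mu_{i,v}$ is a polynomial in $v$ of degree at most $j$ which does not depend on $p$, and it is bounded independently of $j$, $p$ and $v$. By Lemma \ref{dense} the same bound holds on all of $\cV_q$. So these polynomials define measures $\mu_{i,v}$ for every $v\in\cV_q$. The same remarks apply to $\eta\Theta_v$.

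For $v\in\cV_q$ and $u=(u_1,\dots,u_m)$ put
\[
\Psi_{\varphi,h,v}(u)=\Gamma(v)+\sum_{k\geq0}H_k(v,u),
\]
where
\[
\Gamma(v)=-q\sum_i\int_{\Z_q^*}\frac{d\mu_{i,v}(s)}s,\qquad
H_k(v,u)=\frac{c_k\,\kappa^{-k-1}}{(k+1)!}\sum_iJ_k(hg_i\eta^2\varphi;v)\,u_i^{k+1}.
\]
On the polydisc $|u_i|_q\leq|q|_q$ the terms $H_k$ decrease geometrically, uniformly in $v$. So $\Psi_{\varphi,h,v}$ lies in the Tate algebra $\mathcal T=\CC_q\langle u_1/q,\dots,u_m/q\rangle$, and it depends continuously on $v$. It does not involve $p$.

\begin{lemma}\label{vanish}
Let $p$ and $v$ be as in Proposition \ref{family}. If the divisor $D=\sum_ix(g_i,u_i)$ on $X_p$ is defined over $\Q$, then $\Psi_{\varphi,h,v}(u)=0$.
\end{lemma}
\begin{proof}
Put $y_i=y_{g_i}$ and $D_0=\sum y_i$. The divisor $\eta D$ is rational of degree zero. So \eqref{rankzero} gives
\[
0=\int_{\eta D}\Theta_v=\int_{\eta D_0}\Theta_v+\sum_i\int_{y_i}^{x(g_i,u_i)}\eta\Theta_v .
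\]
The last sum is $\sum_kH_k(v,u)$.

Let $\mathrm{Fr}$ denote Frobenius. The divisor $\mathsf T_qy_i$ consists of the canonical lift of $\mathrm{Fr}(\bar y_i)$, together with the $q$ deformations of $\mathrm{Fr}^{-1}(\bar y_i)$ whose parameters satisfy $Y^q=1$. The reduction of $D_0$ equals that of $D$, so it is stable under $\mathrm{Fr}$. Hence $\eta D_0=\sum_i\sum_{\zeta^q=1}(y_{i,\zeta}-y_i)$, where $y_{i,\zeta}$ is the deformation of $y_i$ with $Y=\zeta$. Therefore
\[
\int_{\eta D_0}\Theta_v=\sum_i\int_{\Z_q}\sum_{\zeta^q=1}\frac{\zeta^s-1}s\,d\mu_{i,v}(s)=\Gamma(v).\qedhere
\]
\end{proof}

The next lemma removes the constant of integration $\Gamma(v)$ and separates the terms $H_k$.

\begin{lemma}\label{casimir}
Fix $u$ in the polydisc. If $\Psi_{\varphi,h,v}(u)=0$ for all $v\in\cV_q$, then
\[
\sum_iu_i^{k+1}J_k(hg_i\eta^2\varphi;\cdot)=0\qquad\text{for all }k\geq0 .
\]
\end{lemma}
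\begin{proof}
Write $\|\cdot\|$ for supremum norms. A polynomial $f$ of degree at most $j$ on $\Z_q$ satisfies
\begin{equation}\label{markov}
|f(s)-f(s')|_q\leq j\,\|f\|\,|s-s'|_q .
\end{equation}
This follows from its Mahler expansion at $s'$ and the identity $\binom si=\frac si\binom{s-1}{i-1}$.

Consider series $\sum_jb_j$ on $\cV_q$, where $b_j$ is a polynomial of degree at most $j$ and $\|b_j\|$ decreases geometrically. Let $X\in\mathfrak{so}(P_q)$ be nilpotent with $\exp(\Z_qX)\subset\cK_q$. Then $b_j(\exp(sX)v)$ is a polynomial in $s$ of degree at most $3j$. By \eqref{markov}, the series may be differentiated along $X$ term by term, and the result is a series of the same kind. The space $P_q$ is isotropic, so such elements $X$ span $\mathfrak{so}(P_q)$. Hence the whole enveloping algebra acts term by term. It contains an element $\mathcal C$, namely one minus the spherical Laplacian, which acts on harmonic polynomials of degree $k$ by $1+k(k+2)=(k+1)^2$.

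For a continuous function $f$ on $\Z_q$ put $\mathcal L_f(v)=\sum_i\int f\,d\mu_{i,v}$. The map $f\mapsto\mathcal L_f$ is continuous for the supremum norms. Let $\delta f=(sf)'$, so that $\delta s^k=(k+1)s^k$. By Lemma \ref{harmonic},
\[
\mathcal C\mathcal L_f=\mathcal L_{\delta^2f}
\]
for every polynomial $f$. The Mahler coefficients of a locally analytic function decrease geometrically, by Amice's theorem. So \eqref{markov} and the previous paragraph extend the identity to locally analytic $f$. The function $f=s^{-1}1_{\Z_q^*}$ is locally analytic and satisfies $\delta f=0$. Thus $\mathcal C\Gamma=0$.

Apply $\mathcal C\,\Pi(\mathcal C)$, for a polynomial $\Pi$, to the identity $\Gamma+\sum H_k=0$. We get
\[
\sum_{k\geq0}(k+1)^2\,\Pi\bigl((k+1)^2\bigr)H_k(v,u)=0 .
\]
By density this holds for all continuous functions $\Pi$ on $\Z_q$. Let $\Pi$ be the characteristic function of a shrinking neighbourhood of $(k_0+1)^2$. The integers $(k+1)^2$ are distinct and $H_k\to0$, so $H_{k_0}(v,u)=0$ on $\cV_q$. The set $\cV_q$ is Zariski dense in the sphere, and $H_{k_0}$ is homogeneous in $v$. So it vanishes identically.
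\end{proof}

\subsection{Proof of Theorem \ref{cartan}}
\begin{proof}
Let $E/K$ be as in the statement, and suppose that the image of $\rep_{E,p}$ normalizes a Cartan subalgebra $\mathfrak c$. Put $m=[K:\Q]$.

\textbf{Step 1: the residue discs.} Each embedding $K\to\CC_q$ gives a reduction of $(E,C)$ over a field with at most $q^d$ elements. There are finitely many possibilities. Each is the reduction of the pair underlying some $y_g$, where $g$ has component $1$ at $q$ and at almost all primes. The square of Frobenius is one of finitely many elements of $\cO_M\setminus\Z$. For large $p$ it generates $\cO_M/p$, and it lies in $\mathfrak c$. So $\mathfrak c$ reduces to the subalgebra $\cO_M/p$ given by complex multiplication.

Thus $(E,C,\mathfrak c)\in X_p(K)$. As $K$ is unramified at $q$, its $m$ conjugates have the form $x(g_i,u_i)$ with $|u_i|_q\leq|q|_q$. The tuple $(g_1,\dots,g_m)$ lies in a finite set independent of $K$, $E$ and $p$. We may therefore fix it.

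\textbf{Step 2: passing from one level to all levels.} Let $\mathcal I\subset\mathcal T$ be the ideal generated by all the functions $\Psi_{\varphi,h,v}$. The Tate algebra is Noetherian, so finitely many of them, say $\Psi_j=\Psi_{\varphi_j,h_j,v_j}$, generate $\mathcal I$. Ideals of $\mathcal T$ are closed \cite[\S5.2.7]{BGR}. By the open mapping theorem, any elements $\Psi_j'\in\mathcal I$ sufficiently close to the $\Psi_j$ have the form $\Psi_j+\sum_l\alpha_{jl}\Psi_l$ with $\|\alpha_{jl}\|<1$. So they also generate $\mathcal I$.

By Lemma \ref{dense}, once $p$ exceeds a bound depending only on these data, we can take $\Psi_j'=\Psi_{\varphi_j,h_j,v_j'}$ with each $v_j'$ as in Proposition \ref{family} for this prime $p$. By Lemma \ref{vanish}, every $\Psi_j'$ vanishes at $u=(u_i)$. Hence all of $\mathcal I$ vanishes at $u$. Lemma \ref{casimir} and Proposition \ref{separate} now give
\begin{equation}\label{relation}
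\sum_iu_i^{k+1}F(g_i)=0
\end{equation}
for every $k\geq0$ and every harmonic function $F$ of weight $k$.

\textbf{Step 3: the isogeny tree.} As $E$ has no CM, we have $u_1\neq0$. Let $\mathcal B$ be the tree containing the edge $g_1U$. The map $g\mapsto x(g,u_1)$ identifies $\mathcal B$ with the $r$-isogeny graph of the first conjugate of $E$, and distinct vertices have distinct $j$-invariants. Mark the oriented edges which correspond to conjugates of $(E,C)$. There are finitely many, and no two share a vertex because $(E,C)$ is isolated.

Every vertex has $r+1\geq3$ neighbours. So there is a doubly infinite path without backtracking which passes through $g_1U$ and through no other marked edge, in either direction. We can also arrange that neither of its ends is fixed by $T(\Q_r)$. Let $\phi$ be the function on $G(\A_f)/U$ which is $1$ on the edges of this path oriented like $g_1U$, is $-1$ on their reverses, and is $0$ elsewhere. Put
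\[
F(g)=\sum_{\gamma\in T(\Q)}\chi(\gamma)^{k+1}\phi(\gamma g).
\]
The stabilizer of $\mathcal B$ in $T(\Q)$ is discrete in $T(\Q_r)$, and its orbits accumulate only at ends fixed by $T(\Q_r)$. So the sum is finite, and $F$ is harmonic of weight $k$. Equation \eqref{relation} becomes
\[
\sum_{i,\gamma}\bigl(\chi(\gamma)u_i\bigr)^{k+1}\phi(\gamma g_i)=0\qquad(k\geq0).
\]
By Vandermonde's determinant, the sum of $\phi(\gamma g_i)$ over the pairs with $\chi(\gamma)u_i=u_1$ is zero. Take such a pair with $\phi(\gamma g_i)\neq0$. Then $\gamma$ is a unit at $q$, and $x(\gamma g_i,u_1)$ has the same underlying pair as $x(g_i,u_i)$. So $\gamma g_iU$ is a marked edge on the path, and it must be $g_1U$. Every non-zero term is therefore $1$, and the pair $(i,\gamma)=(1,1)$ gives such a term. This is a contradiction.
\end{proof}

\section{Signatures $(p,p,2)$ and $(p,p,3)$}
Let $K$ be totally real, let $r\in\{2,3\}$, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{fermat}. Throughout, $p$ is large in terms of $K$.

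\subsection{Frey curve and level lowering}\label{frey}
Let $E$ be the curve \eqref{models} with $c'=c$ and $A=a^p$. Its parameter is $t_E=(b/a)^p$. Its discriminant is $2^6(a^2b)^p$ for $r=2$ and $3^3(a^3b)^p$ for $r=3$. Outside $S_K$ the model is minimal and semistable.

If $\fP\in S_K$ divides $ab$, then $v_\fP(j(E))$ is negative and prime to $p$. Otherwise $v_\fP(t_E)=0$. By Lemma \ref{elliptic},
\begin{equation}\label{inertia}
\fP\mid ab\iff p\mid\#\rep_{E,p}(I_\fP).
\end{equation}

An element of $K^*$ other than $\pm1$ is a $p$th power for only finitely many $p$. So for large $p$, either $t_E=1$ and $E$ has CM, or $j(E)$ avoids any given finite set. In both cases $E$ is modular. By \S\ref{modular}, the representation $\rep_{E,p}$ is irreducible and arises from a newform $\ff$, which lies in a finite set depending only on $K$ and has level supported on $S_K$. We may assume that $\ff$ occurs for infinitely many $p$, as in \cite[\S2]{FK}.

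Let $\fq\notin S_K$. Modulo a prime above $p$, the eigenvalue $a_\fq(\ff)$ is congruent to $a_\fq(E)$ or to $\pm(\Nm\fq+1)$, according to the reduction type of $E$. There are finitely many such values, and $|a_\fq(\ff)|<\Nm\fq+1$. Hence, for $p$ large in terms of $\fq$,
\begin{equation}\label{traces}
E\text{ has good reduction at }\fq\quad\text{and}\quad a_\fq(E)=a_\fq(\ff).
\end{equation}
In particular $\ff$ has rational eigenvalues, and $r\mid\Nm\fq+1-a_\fq(\ff)$ for all $\fq\notin S_K$.

\begin{lemma}\label{curve}
Suppose that $K$ satisfies \textup{(ES)}, or that $\ff$ is a discrete series at some prime. The latter holds if some $\fP\in S_K$ divides $ab$. Then $\ff$ comes from an elliptic curve $E'/K$ with a rational point of order $r$. Its parameter $t$ lies in $\cU_r(K)$ and satisfies \textup{(ii)} and \textup{(iii)} of Theorem \ref{main}.
\end{lemma}
\begin{proof}
A finite subgroup of $\mathrm{GL}_2(\Q_p)$ has order prime to $p$ when $p\geq5$. So if $\fP\mid ab$, then \eqref{inertia} shows that $\ff$ is special at $\fP$. In all cases $E'$ exists by \S\ref{modular}. The number of points of each good reduction of $E'$ outside $S_K$ is divisible by $r$. After an isogeny, $E'$ therefore has a rational point of order $r$ \cite{Kz2}. There are finitely many curves $E'$, and $\rep_{E,p}\simeq\rep_{E',p}$. The remaining assertions follow from Lemma \ref{elliptic} and \eqref{inertia}.
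\end{proof}

\subsection{Eliminating complex multiplication}
\begin{theorem}\label{noCM}
Let $K$ be any totally real field. If $p$ is large in terms of $K$ and $\ff$ has CM, then the solution is reciprocal.
\end{theorem}
\begin{proof}
Let $\ff$ be induced from a Hecke character $\psi$ of a CM quadratic extension $K'/K$. The image of $\rep_{E,p}$ lies in the normalizer of a Cartan subgroup, so it has order prime to $p$. By \eqref{inertia}, $t_E$ is a unit at every prime above $r$.

As $\ff$ has rational eigenvalues, the only Galois conjugates of $\psi$ are $\psi$ and $\bar\psi$. So $\psi$ takes values in an imaginary quadratic field $M$. Fix a prime $q\geq5$ which splits completely in $K'M$. For $\fq\mid q$, the roots of $X^2-a_\fq(\ff)X+q$ generate $M$. By \eqref{traces}, the curve $E$ satisfies condition (ii) of Theorem \ref{cartan}.

Suppose that the solution is not reciprocal. Then $t_E$ is not conjugate to $1/t_E$, because totally real $p$th roots are unique. In particular $t_E\neq\pm1$. There are finitely many CM invariants in $K$, so $E$ has no CM.

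Let $C$ be generated by the point of order $r$. We claim that $(E,C)$ is isolated. We have
\[
2^{-6}j_2(t)=t^{-1}+12+48t+64t^2,\qquad 3^{-3}j_3(t)=t^{-1}+28+270t+972t^2+729t^3 .
\]
If $t\neq t'$ are units at a place of $\overline\Q$ above $r$, the difference quotient of the right-hand side is congruent to the unit $-1/(tt')$. So $j_r$ is injective on such units. Let $t'\neq t_E$ be a conjugate of $t_E$. If $\{j_r(t'),j_r(1/t')\}$ met $\{j_r(t_E),j_r(1/t_E)\}$, we would get $t'=1/t_E$, which is excluded. This proves the claim, and Theorem \ref{cartan} now bounds $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Lemma \ref{curve} gives $t\in\cU_r(K)$ satisfying (ii) and (iii). If some $\fP\in S_K$ divides $ab$, then $j_r(t)$ is not integral, and (i) holds. Otherwise the solution is not reciprocal, and (i) follows from Theorem \ref{noCM}.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}
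\begin{proof}
The field $K$ satisfies (ES). By hypothesis, no $t\in\cU_r(K)$ satisfies all three conclusions of Theorem \ref{main}. So every solution with $p>B_K$ is reciprocal. Then $b/a\mapsto a/b$ defines an automorphism of $\Q(b/a)$ of order at most $2$. The degree is odd, so $b=\pm a$, and $b=a$ since $c\neq0$. If $r=2$, then $a$ is a unit and $2\cO_K=c^2\cO_K$, which is impossible in odd degree.
\end{proof}

\subsection{Proof of Theorem \ref{quad}}
\begin{proof}
The prime $2$ is inert in $K$. Write $\fP=2\cO_K$ and $v=v_\fP$. The count of exceptional primes is Lemma \ref{count} below.

\textbf{Case (1): Lemma \ref{curve} applies.} We show that this is impossible. The parameter $t$ of $E'$ has $v(t)\neq\pm1$, by (ii) and (iii) of Theorem \ref{main}.

Suppose that $v(t)=0$ and $v(1+t)$ is odd. In the model \eqref{models} of $E'$ we can arrange that $v(A)\in\{1,3\}$. Tate's algorithm gives type III with $v(\Delta)=9$, or type III$^*$ with $v(\Delta)=15$. In both cases the conductor exponent is $8$. On the other hand $\fP\nmid ab$, so $v(\Delta_E)=6$ and $E$ has exponent at most $6$. Both curves have potentially good reduction, so their exponents are determined by $\rep_{E,p}\simeq\rep_{E',p}$. This is a contradiction.

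By Lemma \ref{classify} below, $t\in\{-1,8,\frac18\}$. So $E'$ has CM by an order in $\Q(i)$. By Theorem \ref{noCM}, $\bar t_E=1/t_E$, where the bar denotes conjugation in $K$. Let $\mathfrak l=(\sqrt\ell)$. Then $t_E\equiv\pm1\pmod{\mathfrak l}$ and $\mathfrak l\nmid ab$.

If $t_E\equiv1$, then $j(E)\equiv8000\pmod{\mathfrak l}$. This invariant is supersingular, because $\ell$ is inert in $\Q(\sqrt{-2})$. But $E'$ is ordinary at $\mathfrak l$, which contradicts \eqref{traces}. If $t_E\equiv-1$, we use that $(1+t_E)/(1-t_E)$ is a non-zero rational multiple of $\sqrt\ell$. It follows that $1+t_E=c^2/a^p$ has odd valuation at $\mathfrak l$, which is again a contradiction.

\textbf{Case (2): $\ff$ is a principal series at $\fP$.} Then $\fP\nmid ab$, and the decomposition group at $\fP$ has abelian image on $E[p]$. Inertia has the same kernel on $E[p]$ and on $E[3]$, so the image on $E[3]$ is also abelian. It lies in $\SL_2(\mathbb F_3)$, because $K_\fP$ contains a primitive cube root of unity $\zeta$.

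The image of inertia is a $2$-group, by Lemma \ref{elliptic}(iv). It is not contained in $\{\pm1\}$. Indeed $v(j(E))=6$, whereas a curve with good reduction over an unramified extension of $\Q_2$ has $v(j)=0$ or $v(j)\geq12$. So the decomposition group has cyclic image of order $4$, and it acts on the four $x$-coordinates of $E[3]\setminus\{0\}$ through a double transposition.

Consider the resolvent cubic of the $3$-division polynomial of a short Weierstrass model, whose roots are the squares of the sums of two of these coordinates. Its three roots lie in $K_\fP$, and one of them is a square. Up to a square factor they are, by \eqref{invariants},
\[
c_4-12\Delta^{1/3}=16a^p(1+s)(2s-1)^2,\qquad s^3=t_E .
\]
So $t_E$ is a cube in $K_\fP$. The residue field is $\mathbb F_4$, hence $t_E\equiv1\pmod2$. Therefore $2\mid c$ and $t_E\equiv-1\pmod4$. The three values of $s$ are congruent to $-1,-\zeta,-\zeta^2$ modulo $4$.

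The product of the three numbers $a^p(1+s)$ is a square. So the first of them is, up to squares, a unit congruent to $(1-\zeta)(1-\zeta^2)=3$ modulo $4$, and it is not a square. Hence one of $a^p(1-\zeta^{\pm1})$ is a square modulo $4$. Taking norms gives $\Nm(a)\equiv3\pmod4$.

If $K$ satisfies (ES), we are always in Case (1), and there is no solution.
\end{proof}

\subsection{Proof of Theorem \ref{allK}}
\begin{proof}
By Theorem \ref{noCM}, the newform $\ff$ belongs to a finite set of newforms without CM. Let $E_*/\Q$ be a curve with invariant $j_r(-1)$, which is $1728$ or $0$. Let $\fq\nmid6$ be a prime of good reduction for $E_*$.

If $\fq\mid c$, the reductions of $E$ and $E_*$ at $\fq$ become isomorphic over the extension of degree $12$ of the residue field. For large $p$, \eqref{traces} then shows that the twelfth powers of $\mathrm{Frob}_\fq$ have equal traces in the $r$-adic representations of $\ff$ and of $E_*$.

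As $E_*$ has CM and $\ff$ does not, the Zariski closure of the image of the product of these representations contains $\SL_2\times\{1\}$. So the equality of traces does not hold identically on any connected component. By the Chebotarev density theorem, it holds only for a set of primes $\fq$ of density zero.
\end{proof}

\section{$S$-unit equations and computability}
\begin{lemma}\label{finite}
The set $\cU_r(K)$ is finite and effectively computable.
\end{lemma}
\begin{proof}
Choose a finite set $S\supset S_K$ such that $\cO_S$ is a principal ideal domain. For $t\in\cU_r(K)$ we have $1+t=\epsilon\gamma^r$ with $\epsilon\in\cO_S^*$ and $\gamma\in\cO_S$. So $t=\alpha/\beta$ for $S$-units $\alpha,\beta$ with $\alpha+\beta=\gamma^r$. By \cite[\S5]{Mo}, these ratios form a finite and effectively computable set.
\end{proof}

\begin{lemma}\label{classify}
Let $K=\Q(\sqrt\ell)$ be as in Theorem \ref{quad}, and let $v$ be the valuation at $2\cO_K$. Let $t\in\cU_2(K)$ with $t\neq-1$ and $v(t)\neq\pm1$. If $v(t)=0$, assume that $v(1+t)$ is even. Then $t\in\{8,\frac18\}$.
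\end{lemma}
\begin{proof}
The narrow class number of $K$ is odd, and the fundamental unit has norm $-1$. Also $\ell\neq5$, since $1^4+4=5$. Replacing $t$ by $1/t$, we may assume that $v(t)\geq0$.

Suppose that $v(t)\geq2$. Then $K(\sqrt{1+t})/K$ is unramified at all finite primes, so $1+t=\gamma^2$ with $\gamma\in K$. The numbers $(1\pm\gamma)/2$ are $S_K$-units with sum $1$. By \cite[\S6]{FS} they lie in $\{-1,2,\frac12\}$, and so $t=8$.

Suppose that $v(t)=0$. Then $t$ is a unit and $(1+t)$ is the square of an ideal. If $\Nm t=-1$, then $\Tr t=\Nm(1+t)=\pm x^2$ for an integer $x$. The discriminant of $t$ then gives $x^4+4=\ell y^2$, which is excluded.

If $\Nm t=1$, then $t=\pm\xi/\bar\xi$ for a unit $\xi$. The minus sign would give $1+t$ odd valuation at $(\sqrt\ell)$. So $\Tr\xi$ generates the square of an ideal. We have $(\Tr\xi)^2-4\Nm\xi=\ell y^2$ for an integer $y$, so $\Tr\xi$ is prime to $\ell$, and hence $\Tr\xi=\pm x^2$. As $\pm2$ are not squares modulo $\ell$, we must have $\Nm\xi=-1$. Again $x^4+4=\ell y^2$, which is excluded.
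\end{proof}

\begin{lemma}\label{count}
The equation $x^4+4=\ell y^2$ has an integer solution for only $O(X^{1/2}\log^2X)$ primes $\ell\leq X$.
\end{lemma}
\begin{proof}
We may assume $x>0$. We have $x^4+4=((x+1)^2+1)((x-1)^2+1)$. If $x$ is odd, the factors are coprime, so one of them is a square and $x=1$.

If $x$ is even, the halves of the factors are coprime, so $(x\pm1)^2+1$ is twice a square for one choice of sign. Hence $x\pm1=(\alpha^j-\alpha^{-j})/2$, with $\alpha=1+\sqrt2$ and $j$ odd. Also $x^2=\varepsilon^k-\varepsilon^{-k}$, where $\varepsilon>1$ is the fundamental unit of $\Q(\sqrt\ell)$ and $k\ll j$. Therefore
\[
0<|2j\log\alpha-k\log\varepsilon-\log4|\ll\alpha^{-j},
\]
where the linear form is non-zero because $4$ is not a unit. Matveev's lower bound \cite{Ma} for it is $\exp(-O(\log\varepsilon\cdot\log(2j)))$. Since $\log\varepsilon\ll\sqrt\ell\log\ell$, we get $j\ll X^{1/2}\log^2X$. Each $j$ gives at most two values of $x$, and each $x$ gives at most one prime $\ell$.
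\end{proof}

\begin{remark}
The primes $5$, $13$ and $37$ are exceptional, with $x=1$, $6$ and $42$. For such a prime, the unit $\xi=(x^2+y\sqrt\ell)/2$ satisfies $\xi+\bar\xi=x^2$, so $\xi/\bar\xi$ is an irrational element of $\cU_2(K)$.
\end{remark}

\end{document}
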